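\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}
\newtheorem{defi}[prop]{Definition}

\def\R{\mathbb R}
\def\Sp{\mathbb S^2}
\def\p{\partial}
\def\e{\epsilon}
\def\Si{\Sigma}
\def\la{\langle}
\def\ra{\rangle}
\def\cA{\mathcal A}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cR{\mathcal R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[The Brown-York mass of large surfaces]{On the limit of the Brown-York mass along large surfaces that are not nearly round}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Brown-York mass of large surfaces with positive Gauss curvature and mean curvature $H\ge0$ in an asymptotically flat $3$-manifold of order $\tau$. Suppose the outer radius of the surfaces is comparable to their inner radius $r$. If $\tau>2/3$, the Brown-York mass converges to the ADM mass with no further assumption on their shape. If $1/2<\tau\le2/3$, it converges provided $r^{2\tau}\min H\to\infty$. Examples show that both conditions are sharp, and that the assumption on the radii cannot be omitted.
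\end{abstract}
\maketitle

\section{Introduction}

The total mass of an isolated system in general relativity is read off from its metric at infinity. We work in the following setting.

\begin{defi}
A complete smooth $3$-manifold $(M,g)$ is {\rm asymptotically flat} (AF) of order $\tau\in(\frac12,1]$ if its scalar curvature $S$ is integrable and the complement of a compact set is identified with $\{|x|>R\}\subset\R^3$ in such a way that $\sigma_{ij}=g_{ij}-\delta_{ij}$ satisfies
$$|\sigma|+|x||\p\sigma|+|x|^2|\p^2\sigma|=O(|x|^{-\tau}).$$
Its {\rm ADM mass} \cite{ADM,Ba} is
$$m_{ADM}(M)=\lim_{r\to\infty}\frac1{16\pi}\int_{|x|=r}(g_{ij,i}-g_{ii,j})\frac{x^j}{|x|}.$$
\end{defi}

A sphere $\Si\subset M$ with Gauss curvature $K>0$ embeds isometrically in $\R^3$ as a convex surface, uniquely up to congruence \cite{Ni,He,Po}. This leads to a quasi-local notion of mass.

\begin{defi}
The {\rm Brown-York mass} \cite{BY} of $\Si$ is
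$$m_{BY}(\Si)=\frac1{8\pi}\int_\Si(H_0-H),$$
where $H$ and $H_0$ are the mean curvatures of $\Si$ in $M$ and in $\R^3$ with respect to the outward normals.
\end{defi}

It is usually studied for surfaces with $K>0$ and $H>0$, the class in which Shi and Tam \cite{ST} proved its positivity when $S\ge0$. It is natural to ask: {\it does $m_{BY}$ tend to $m_{ADM}$ along every exhaustion of $M$ by such surfaces?}

Fan, Shi and Tam \cite{FST} proved convergence along coordinate spheres. Shi, Wang and Wu \cite{SWW} proved it along {\it nearly round} surfaces. These satisfy $|\mathring A|+r|\nabla\mathring A|\le Cr^{-1-\tau}$, where $\mathring A$ is the trace free second fundamental form, together with bounds on the outer radius, the diameter and the area. Miao, Tam and Xie \cite{MTX} gave another proof, using the Einstein tensor. Fan and Kwong treated convex surfaces of revolution in asymptotically Schwarzschild manifolds \cite{FK1}, and some with unbounded ratio of radii in the Schwarzschild manifold \cite{FK2}. The most general result we know for arbitrary AF manifolds is due to Hirsch, Miao and Tsang \cite[Theorem 1.3]{HMT}. It requires the Euclidean principal curvatures to lie between $k_1/r$ and $k_2/r$ for fixed $k_1,k_2>0$, so the rescaled surfaces cannot develop flat pieces, edges or corners. A four-dimensional analogue is studied in \cite{Yo}.

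In this paper we drop these conditions on the shape, and keep only the bound on the outer radius from \cite{SWW}.

\begin{defi}
By a family of {\rm large surfaces} $\{\Si_r\}$ we mean smooth embedded spheres in $\{|x|>R\}$ that enclose the ball $\{|x|\le R\}$, where $r=\min_{\Si_r}|x|$ tends to infinity, possibly along a sequence. The family has {\rm bounded radius ratio} if $\max_{\Si_r}|x|\le Lr$ for a constant $L$.
\end{defi}

The last condition does not depend on the coordinates, since $|x|$ is comparable to the distance from a fixed point. Our main results are the following.

\begin{theo}\label{main}
Let $(M,g)$ be AF of order $\tau$, and let $\{\Si_r\}$ be large surfaces of bounded radius ratio with $K>0$ and $H\ge0$. Let $M_r$ be the exterior of $\Si_r$. Then for large $r$
\begin{equation}\label{rate}
\Big|m_{BY}(\Si_r)-m_{ADM}(M)+\frac1{16\pi}\int_{M_r}S\Big|\le\frac{C\,r^{-2\tau}}{\min_{\Si_r}H+r^{-1-\tau/2}},
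\end{equation}
where $C$ depends only on $g$ and $L$. In particular $m_{BY}(\Si_r)\to m_{ADM}(M)$ if
$$\text{\rm(a)}\ \ \tau>\tfrac23,\qquad\text{or}\qquad\text{\rm(b)}\ \ r^{2\tau}\min_{\Si_r}H\to\infty.$$
\end{theo}

\begin{coro}\label{cor}
Let $(M,g)$ be AF of any order $\tau>\frac12$. If $\{\Si_r\}$ are large surfaces with $K\ge cr^{-2}$ for some $c>0$, then $m_{BY}(\Si_r)\to m_{ADM}(M)$.
\end{coro}

The corollary already covers the surfaces of \cite{SWW} and of \cite{HMT}. The next theorem shows that neither (a) nor (b) can be weakened.

\begin{theo}\label{flatface}
Let $\frac12<\tau\le\frac23$. There are a scalar-flat AF metric of order $\tau$ on $\R^3$ and strictly convex large surfaces $\Si_r$ of bounded radius ratio, with $K>0$ and $H\ge cr^{-2\tau}$ for some $c>0$, such that
$$\liminf_{r\to\infty}m_{BY}(\Si_r)>m_{ADM}.$$
If $\tau<\frac23$, the same manifold contains strictly convex large surfaces of bounded radius ratio, with $K>0$, along which $m_{BY}\to\infty$.
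\end{theo}

Without a restriction on the radii, the answer to the question above is negative even for $\tau=1$.

\begin{theo}\label{spindle}
Let $\frac12<\tau\le1$. There are an AF metric of order $\tau$ on $\R^3$ with $m_{ADM}=0$, and large surfaces $\Si_r$ with $K>0$, $H>0$ and $\max_{\Si_r}|x|\le2r^{1+\tau}$, such that
$$m_{BY}(\Si_r)=\Big(\frac3{128}+o(1)\Big)r^{1-\tau}.$$
\end{theo}

\begin{rema}
\begin{enumerate}
\item In case {\rm(a)}, the condition $H\ge0$ can be relaxed to $H\ge-o(r^{-4/3})$; see Remark \ref{negH}. We do not know whether it can be removed. Nor do we determine how fast the radius ratio may grow.
\item The paper \cite{SWW} also treats the Hawking mass. Theorem \ref{main} has no analogue for it, since it can tend to $-\infty$ along ellipsoids \cite{FK1}.
\end{enumerate}
\end{rema}

The exponent $\frac23$ comes from flat faces. At unit scale, a change of the metric of size $\e=r^{-\tau}$ can make a face bulge by $\e^{1/2}$. This contributes $\e^{3/2}$ to $\int H_0$, and hence $r^{1-3\tau/2}$ to the mass. The main work is to show that nothing worse happens. The usual perturbation theory of the Weyl problem is not uniform in our class, so we use integral estimates whose constants depend only on $L$.

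The paper has three more sections. In Section 2 we describe the geometry of large surfaces and introduce a functional that compares $\int H$ with $\int H_0$. Section 3 contains the estimates of the isometric embedding. The theorems are proved in Section 4.

\section{Geometry of large surfaces}

We write $\gamma$, $\nu$, $A$ for the induced metric, the outward unit normal and the second fundamental form of a surface $\Si$, and $G$ for the Einstein tensor of $g$. A hat refers to the Euclidean metric $\hat g$. We shall use the Gauss equation and the comparison of $A$ with $\hat A$ from \cite[Section 2]{SWW}:
\begin{equation}\label{gauss}
\det A=K+G(\nu,\nu),\qquad \hat A=(1+O(|\sigma|))A+O(|\p\sigma|).
\end{equation}
The factor in front of $A$ is a scalar. We start with two examples.

\begin{exam}\label{ex1}
Suppose $K\ge cr^{-2}$ on $\Si_r$. By the Bonnet-Myers theorem the radius ratio is bounded. By \eqref{gauss}, $\det A\ge\frac c2r^{-2}$ for large $r$. Since $A>0$ where $|x|$ is largest, $A>0$ everywhere, and so $H\ge\sqrt{2c}\,r^{-1}$. Thus Corollary \ref{cor} follows from Theorem \ref{main}{\rm(b)}. Nearly round surfaces satisfy $K\ge cr^{-2}$ by \cite[Section 3]{SWW}, and those of \cite{HMT} do so by \eqref{gauss}.
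\end{exam}

\begin{exam}
If the Euclidean principal curvatures of $\Si_r$ exceed a large multiple of $r^{-1-\tau/2}$, then $K>0$ and $H>0$ by \eqref{gauss}. Hence any convex body with the origin in its interior, a cube for instance, is a rescaled limit of surfaces as in Theorem \ref{main}.
\end{exam}

In the rest of this section and in Section 3 we work at unit scale. We assume that $\Si$ is a sphere in the shell $\{1\le|x|\le L\}$ which encloses the origin, that $|\sigma|+|\p\sigma|+|\p^2\sigma|\le\e$ on this shell, and that
\begin{equation}\label{hyp}
K>0,\qquad \beta(H+2\beta)\ge\e\quad\text{on }\Si,\qquad\text{for a constant }0<\beta\le\sqrt\e.
\end{equation}
For example, $\beta=\sqrt\e$ is allowed whenever $H\ge0$. The positive constants $C,c$, and those implied by $O(\cdot)$, depend only on $L$. The number $\e$ is small in terms of $L$. Derivatives and integrals are taken on $(\Si,\gamma)$, and $\rho=\frac12|x|^2$.

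We need the following consequence of Volkov's stability estimate \cite{Vo}.

\smallskip
\noindent(V) {\it Given $D,\theta>0$, there is $\theta'>0$ with the following property. If a homeomorphism between closed convex surfaces of intrinsic diameter at most $D$ changes intrinsic distances by at most $\theta'$, then it is within $\theta$ of an isometry of $\R^3$.}

\begin{lemm}\label{shape}
We have $\e\le4\beta$, $A\ge-C\beta\gamma$, $x\cdot\hat\nu\ge1-C\beta$ and $|\Si|+\int|A|\le C$. Given $\theta>0$, if $\e$ is small in terms of $L$ and $\theta$, there is an isometric embedding $Y:(\Si,\gamma)\to\R^3$ with $|Y-x|\le\theta$.
\end{lemm}

\begin{proof}
At the point nearest to the origin $H\le3$, so $\e\le4\beta$. If a principal curvature equals $-y$ with $y\ge2\beta$, then
$$y\e/\beta\le y(H+y)=-\det A\le C\e.$$
Hence $A\ge-C\beta\gamma$, and also $\hat A\ge-C\beta\hat\gamma$.

Let $\hat p=x\cdot\hat\nu$. Then $\hat\nabla\hat p=\hat A\hat\nabla\rho$ and $\hat\nabla^2\rho=\hat\gamma-\hat p\hat A$. At a critical point of $\rho|_\Si$ we have $|\hat p|\ge1$, and if $\hat p<0$ there, the point is a nondegenerate minimum. Let $\Omega\subset\R^3$ be the region bounded by $\Si$. By Morse's formula \cite{Mo}, the index of the vector field $x$ in $\Omega$, plus the indices of its tangential part at those zeros where $x$ points inward, equals $\chi(\Omega)=1$. The first index is $1$, so no critical point has $\hat p<0$. The function $\hat p+C\beta\rho$ is nonincreasing along the flow of $-\hat\nabla\rho$, whose trajectories accumulate at critical points. Therefore $\hat p\ge1-C\beta$. So $\Si$ is a radial graph with bounded Lipschitz constant, and $|\Si|\le C$. The identity $\int\hat p\hat H=2|\Si|$ in the metric $\hat\gamma$ then gives $\int|A|\le C$.

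Let $k$ be the $1$-homogeneous function on $\R^3$ equal to $1$ on $\Si$. Its Hessian on $T\Si$ is $\hat A/\hat p$, so $k+C\beta|x|$ is convex. Thus $x\mapsto x/(1+C\beta|x|)$ maps $(\Si,\gamma)$ onto a convex surface and changes lengths by a factor $1+O(\beta)$. Now apply (V).
\end{proof}

For a symmetric $2$-tensor $B$ on $\Si$ put $B^*=(\tr B)\gamma-B$. The map $B\mapsto B^*$ preserves the order, and
$$\det(B+B')=\det B+\la B^*,B'\ra+\det B'.$$
If $B>0$, then $\la B^*,B'\ra^2\ge4\det B\det B'$. For a function $v$ with $2v>|\nabla v|^2$ we define
$$p_v=\sqrt{2v-|\nabla v|^2},\qquad W_v=\gamma-\nabla^2v,\qquad\kappa_v=K-\frac{\det W_v}{p_v^2},$$
$$F(v)=\int\Big(Kp_v+\frac{\det W_v}{p_v}\Big),\qquad\cA(v)=\int\frac{p_v}{(2v)^{3/2}}.$$
The equation $\kappa_v=0$ is Darboux's equation. The functional $F$ is the Hilbert-Einstein functional of a cone over $\Si$. Its variations were studied by Izmestiev \cite{Iz}, following an idea of Blaschke and Herglotz.

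\begin{lemm}\label{var}
Write $p,W,\kappa$ for $p_v,W_v,\kappa_v$, and let a dot denote the derivative along $v+t\psi$. Then $p^2$ is concave in $t$, and
\begin{gather}
\dv W^*=K\nabla v,\qquad\dv(W^*/p)=\kappa\nabla v/p,\label{div}\\
\dot F=\int\frac\kappa p\psi,\qquad
\Big(\frac\kappa p\Big)^{\!\cdot}=\dv\frac{W^*\nabla\psi}{p^3}+\Big(\frac{3\det W}{p^2}-K\Big)\frac\psi{p^3},\label{dF}\\
\cA=4\pi-\int\frac{\sqrt{2v}\,\kappa}p,\qquad
\dot\cA=-\int\frac{p^2\tr W+W(\nabla v,\nabla v)}{(2v)^{3/2}p^3}\,\psi.\label{dA}
\end{gather}
\end{lemm}

\begin{proof}
The concavity is clear. The Ricci identity gives $\dv W^*=K\nabla v$. Since $p\nabla p=W\nabla v$ and $W^*W=(\det W)\gamma$, we get
$$\dv(W^*/p^j)=(K-j\det W/p^2)\nabla v/p^j.$$
Also $p\dot p=\psi-\la\nabla v,\nabla\psi\ra$ and $(\det W)^{\cdot}=-\la W^*,\nabla^2\psi\ra$. The cases $j=1$ and $j=3$ now give \eqref{div} and \eqref{dF}. One integration by parts gives the formula for $\dot\cA$. Finally put $\varrho=\sqrt{2v}$. Using $|\nabla v|^2=\varrho^2-p^2$ and $\Delta v=2-\tr W$, one computes
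$$\dv\Big(\frac{W^*\nabla v}{p(\varrho+p)}+\frac{\nabla v}{\varrho(\varrho+p)}\Big)=\frac{\varrho\kappa}p-K+\frac p{\varrho^3}.$$
Integrate and use $\int K=4\pi$.
\end{proof}

Let $Z$ be the gradient of $\frac12|x|^2$ in the ambient metric $g$, and let $q=g(Z,\nu)$. By Lemma \ref{shape}, $\frac12\le q\le C$.

\begin{lemm}\label{rho}
We have $W_\rho=qA+O(\e)$, $p_\rho^2=q^2+O(\e)$, $\int|\kappa_\rho|\le C\e$ and
$$F(\rho)=\int\big(H-G(Z,\nu)\big)+O(\e^2).$$
\end{lemm}

\begin{proof}
The ambient Hessian of $\frac12|x|^2$ is $g+O(\e)$, and $|Z|^2=2\rho+O(\e)$. So $W_\rho=qA+\mathcal E$ with $\mathcal E=O(\e)$, and $p_\rho^2=q^2+O(\e)$. By \eqref{gauss},
$$\det W_\rho=q^2K+q^2G(\nu,\nu)+q\la A^*,\mathcal E\ra+O(\e^2).$$
Hence $|\kappa_\rho|\le C\e(1+K+|A|)$, which gives the integral bound. Since $p_\rho+q^2/p_\rho=2q+O(\e^2)$, we also get
$$F(\rho)=\int\big(2qK+qG(\nu,\nu)+\la A^*,\mathcal E\ra\big)+O(\e^2)=\int\big(\la A^*,W_\rho\ra-qG(\nu,\nu)\big)+O(\e^2).$$
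The Codazzi equation reads $\dv A^*=-G(\nu,\cdot)$, so $\int\la A^*,W_\rho\ra=\int(H-G(\nu,\nabla\rho))$. Finally $Z=\nabla\rho+q\nu$.
\end{proof}

The surface $\Si$ need not be convex, so $W_\rho$ need not be positive. We correct this by a penalized Monge-Amp\`ere equation, a device used by Berman \cite{Be} to approximate envelopes in complex geometry. We rely on a theorem of Delano\"e \cite{De}: {\it on a closed Riemannian manifold, for every $k>0$ and every smooth $\varphi$, there is a smooth $w$ with $\gamma+\nabla^2w>0$ and $\log\det(\gamma+\nabla^2w)=kw+\varphi$.}

\begin{lemm}\label{env}
There is a smooth function $u=\rho+\zeta$ with $W_u>0$, $p_u\ge1$, $0\le\zeta\le C\beta$ and
$$\int\big(|\kappa_u|+\zeta\tr W_u+|\nabla\zeta|^2\big)\le C\e.$$
\end{lemm}

\begin{proof}
Let $f=p_\rho^2\big(K+\sqrt{\kappa_\rho^2+\e^2}\big)$, so that $f>0$ and $f\ge\det W_\rho$. By Delano\"e's theorem we can solve
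$$\det W_u=e^{-k\zeta}f,\qquad W_u>0,\qquad\zeta=u-\rho.$$
In this proof $o(1)$ refers to $k\to\infty$ with $\Si$ fixed. We take $k$ so large that these terms are less than $\e$.

At a minimum of $\zeta$ we have $0<W_u\le W_\rho$, so $\det W_u\le f$. Thus $\zeta\ge0$. For a suitable $C$, the function $v=(1-C\beta)\rho$ has $W_v\ge\beta\gamma$. At a maximum of $u-v$ we then have $e^{-k\zeta}f\ge\beta^2$, so $\zeta=o(1)$ at that point. Hence $\zeta\le C\beta$ everywhere. Since $\nabla^2u\le\gamma$,
$$1\le2u\big(\exp_x(-\nabla u)\big)\le2u(x)-|\nabla u(x)|^2.$$
So $p_u\ge1$ and $|\nabla u|\le C$. From $\zeta\ge0$ and $\nabla^2\zeta\le W_\rho$ we get in the same way $|\nabla\zeta|^2\le C_\Si\zeta$, with $C_\Si$ independent of $k$. Therefore
$$(\zeta+|\nabla\zeta|)\det W_u=o(1)\quad\text{uniformly}.$$
It follows that $\kappa_u\ge K-f/p_\rho^2-o(1)$ and $K\zeta=\kappa_u\zeta+o(1)$. With $\Lambda=\int|\kappa_u|$, this gives
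\begin{equation}\label{onesided}
\int\kappa_u^-\le C\e,\qquad\int K\zeta\le C(\beta\Lambda+\e).
\end{equation}

Next, $W_\rho=W_u+\nabla^2\zeta$, so by \eqref{div}
$$\int\zeta\la W_u^*,W_\rho\ra=\int\big(2\zeta\det W_u-W_u^*(\nabla\zeta,\nabla\zeta)-K\zeta\la\nabla u,\nabla\zeta\ra\big)\le C(\beta\Lambda+\e).$$
Moreover $\la W_u^*,W_\rho\ra\ge-C\beta\tr W_u$, $\int\tr W_u=2|\Si|$ and $\beta^2\le\e$. So the same bound holds for $\int\zeta|\la W_u^*,W_\rho\ra|$. Expanding the determinant of $W_t=(1-t)W_\rho+tW_u$, and using $|\det W_\rho|\le C(K+|\kappa_\rho|)$, we obtain
$$\int\zeta\,(K+|\det W_t|)\le C(\beta\Lambda+\e),\qquad0\le t\le1.$$
Integrate the second formula of \eqref{dF} over $\Si$ and along the segment from $\rho$ to $u$. With Lemma \ref{rho} this yields $\int\kappa_u/p_u\le C(\beta\Lambda+\e)$. By \eqref{onesided}, $\Lambda\le C(\beta\Lambda+\e)$, and so $\Lambda\le C\e$.

Finally we use both formulas of \eqref{dA}, together with $W_t\ge tW_u-C\beta\gamma$:
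$$C\e\ge\cA(\rho)-\cA(u)\ge c\int\zeta\tr W_u-C\beta^2.$$
Hence $\int\zeta\tr W_u\le C\e$, and $\int|\nabla\zeta|^2=\int\zeta(\tr W_u-\tr W_\rho)\le C\e$.
\end{proof}

\section{Estimates of the isometric embedding}

The purpose of this section is to prove the following estimate.

\begin{theo}\label{emb}
Under the assumptions of Section 2, there is an isometric embedding $Y$ of $(\Si,\gamma)$ in $\R^3$ such that
$$\max_\Si\big||x|^2-|Y|^2\big|\le C\beta,\qquad\Big|F(\rho)-\int H_0\Big|\le C\e\beta.$$
\end{theo}

We first prove linear estimates. They hold for any isometric embedding $Y$ whose image encloses $\{|y|\le\frac14\}$ and lies in $\{|y|\le2L\}$. Let $n$ be its outward normal and $A_0>0$ its second fundamental form, and put
$$p=Y\cdot n,\qquad T=A_0^*,\qquad\rho_0=\tfrac12|Y|^2.$$
Then $\frac14\le p\le2L$, $\dv T=0$, $p_{\rho_0}=p$, $W_{\rho_0}=pA_0$ and $\kappa_{\rho_0}=0$. By Minkowski's formula, $F(\rho_0)=2\int Kp=\int H_0$. By a {\it linear function} on $\Si$ we mean $\ell=b\cdot Y$ with $b\in\R^3$, and we write $|D\ell|=|b|$.

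For a function $v$ on $\Si$, let $\tilde v$ be the $1$-homogeneous function on $\R^3$ with $\tilde v\circ Y=v$. Let $P_v$ be the restriction of its Hessian to $T\Si$. Then
$$P_v=\nabla^2v+\lambda_vA_0,\qquad\lambda_v=n\cdot D\tilde v=\frac{v-\la\nabla\rho_0,\nabla v\ra}p.$$
In particular $P_1=A_0/p$, $P_\ell=0$ for linear $\ell$, and $P_{|Y|}\ge c\gamma$. We define
\begin{gather*}
\cL v=\frac{\la T,P_v\ra}{p^2}=\dv\frac{T\nabla v}{p^2}+\frac{2K}{p^3}v,\\
E(v)=\int T(\nabla v,\nabla v),\qquad I(v)=\int H_0v^2.
\end{gather*}
The operator $\cL$ is Hilbert's operator for the polar body.

\begin{lemm}\label{lin}
Let $v$ be a smooth function on $\Si$.
\begin{enumerate}
\item[(i)] $\int v\cL v=2\int p^{-1}\det P_v$.
\item[(ii)] There are a constant $a$ and a linear $\ell$ with $|a|+|D\ell|\le C\max|v|$ and
$$\|v-a-\ell\|_{H^1}^2\le-C\int|Y|\,p^{-1}\det P_{v-a}.$$
\item[(iii)] $\int H_0|v|\le C\|v\|_{H^1}$ and $I(v)\le C\|v\|_{H^1}^2$.
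\item[(iv)] $\big|I(v)-2\int Kpv^2\big|\le C\sqrt{I(v)E(v)}$.
\item[(v)] $|a|+|D\ell|\le C\int H_0|a+\ell|$ for every constant $a$ and linear $\ell$.
\end{enumerate}
\end{lemm}

\begin{proof}
The $\R^3$-valued form $dD\tilde v$ is orthogonal to $Y$, and $Y\cdot D\tilde w=w$. Hence
$$\int\frac wp\la P_v^*,P_{v'}\ra=\int_{Y(\Si)}D\tilde w\cdot(dD\tilde v\times dD\tilde v').$$
The right side is symmetric in $w,v,v'$ by Stokes' theorem. By homogeneity it is unchanged if $Y(\Si)$ is replaced by the unit sphere. The symmetry for the triple $1,v,v$ is (i). For the triple $|Y|,v-a,v-a$ we get
$$-2\int|Y|p^{-1}\det P_{v-a}=\int_{\Sp}(|\nabla f|^2-2f^2),\qquad f=\widetilde{(v-a)}\big|_{\Sp}.$$
Choose $a$ so that $f$ has mean zero, and let $\ell$ be the component of $f$ in the first spherical harmonics. The right side is then at least $\frac47\|f-\ell\|_{H^1(\Sp)}^2$. The radial projection $Y/|Y|$ is $C$-bi-Lipschitz, so (ii) follows.

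For (iii), multiply $pH_0=2-\Delta\rho_0$ by $|v|$ or by $v^2$ and integrate by parts. For (iv), do the same with $H_0-2Kp=\dv(T\nabla\rho_0)$ and $v^2$, and use $0<T\le H_0\gamma$.

For (v), write $\ell=b\cdot Y$. Since $\Delta\ell=-H_0\,n\cdot b$, we have $\int|\nabla\ell|^2\le|b|\int H_0|a+\ell|$. If $e\perp b$ is a unit vector, then $|\nabla\ell|\ge|b||n\cdot e|$. Also $\int|n\cdot e|\ge c$, because this is twice the area of a projection of the body. So $\int|\nabla\ell|^2\ge c|b|^2$, which bounds $|b|$. The bound on $|a|$ follows from $c\le\int H_0\le C$.
\end{proof}

For $x_0\in\Si$ put
$$\ell_0=\frac{n(x_0)\cdot Y}{p(x_0)},\qquad U_{x_0}=\{\ell_0>\tfrac12\}.$$
Then $\ell_0\le1=\ell_0(x_0)$. The next lemma converts integral bounds into pointwise ones.

\begin{lemm}\label{path}
If $|v|\ge\Lambda\ge0$ along a path from $x_0$ to $\p U_{x_0}$, then $\Lambda^2\le C(I(v)+E(v))$.
\end{lemm}

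\begin{proof}
For $e\in\Sp$, parametrize the curve $\Gamma_e=\{n\cdot e=0\}$ by the angle $\varphi$ of $n$ on the great circle $e^\perp$, and put $\xi=dn/d\varphi$. Then $dY/d\varphi=T\xi/K$. Let $s$ be the arclength of the projection of $Y(\Gamma_e)$ to $e^\perp$. This projection bounds the shadow of the body, so its length lies between $c$ and $C$. We have
$$\frac{ds}{d\varphi}=\frac{T(\xi,\xi)}K\le\frac{H_0}K,\qquad\Big(\frac{dv}{ds}\Big)^2\frac{ds}{d\varphi}=\frac{T(\xi,\nabla v)^2}{K\,T(\xi,\xi)}\le\frac{T(\nabla v,\nabla v)}K.$$
Therefore
$$\max_{\Gamma_e}v^2\le C\int\frac{H_0v^2+T(\nabla v,\nabla v)}K\,d\varphi.$$
Since $K$ is the Jacobian of the Gauss map, averaging over $e$ gives $\int_{\Sp}\max_{\Gamma_e}v^2\,de\le C(I(v)+E(v))$.

Let $x_1$ be the end point of the path. By convexity,
$$(n(x_1)-n(x_0))\cdot(Y(x_1)-Y(x_0))\ge\tfrac12p(x_0),$$
so $|n(x_1)-n(x_0)|\ge c$. Hence $n(x_0)\cdot e$ and $n(x_1)\cdot e$ have opposite signs for a set of $e$ of measure at least $c$. For these $e$ the path meets $\Gamma_e$.
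\end{proof}

Paths will be found as follows. Suppose a continuous function $s$ on $\overline U_{x_0}$ satisfies the maximum principle in $U_{x_0}$, and $s_0<s(x_0)$. Then the component of $\{s>s_0\}$ containing $x_0$ meets $\p U_{x_0}$. So $x_0$ can be joined to $\p U_{x_0}$ by a path along which $s>s_0$.

Let $d\mu$ be $2Kp^{-3}$ times the area measure. We now prove a uniform spectral gap for $\cL$. Related gap estimates underlie the stability results for Minkowski's inequality of Shenfeld and van Handel \cite{SvH}.

\begin{lemm}\label{gap}
If $v$ is orthogonal in $L^2(\mu)$ to the constants and the linear functions, then $-\int v\cL v\ge c(I(v)+E(v))$.
\end{lemm}

\begin{proof}
Consider the eigenvalue problem $\cL v=-2\lambda Kp^{-3}v$. The lowest eigenvalue is $-1$, with only constant eigenfunctions, and linear functions have $\lambda=0$. Let $v$ be an eigenfunction orthogonal to all of these, with $\int v^2d\mu=1$. Put
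$$\Theta=\frac{\la T,P_v\ra^2}{4K}-\det P_v\ge0.$$
By Lemma \ref{lin}(i), $2\int\Theta/p=\lambda^2+\lambda$. As $\lambda>-1$, we get $\lambda\ge0$. Suppose $\lambda\le1$. For every constant $a$,
$$\det P_{v-a}=\det P_v-\frac ap\la T,P_v\ra+\frac{a^2}{p^2}K\ge-\Theta.$$
So Lemma \ref{lin}(ii) and (iii) give a function $w=v-a-\ell$ with $I(w)\le C\lambda$. Let $J=\int w^2d\mu$, so that $J\ge1$. Since $w$ is a sum of eigenfunctions with eigenvalues at most $1$, we have $E(w)\le CJ$. Lemma \ref{lin}(iv) now gives $J\le CI(w)\le C\lambda$. Thus $\lambda\ge c$.

For $v$ as in the statement, it follows that $-\int v\cL v\ge c(E(v)+\int v^2d\mu)$. By Lemma \ref{lin}(iv) this also controls $I(v)$.
\end{proof}

\begin{lemm}\label{L1}
For every smooth $\phi$ there is a linear $\ell$ with $\int H_0|\phi-\ell|\le C\int|\cL\phi|$.
\end{lemm}

\begin{proof}
For $\delta>0$, let $\ell$ minimize $\int H_0\sqrt{(\phi-\ell)^2+\delta^2}$, and put
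$$f=\frac{H_0(\phi-\ell)}{\sqrt{(\phi-\ell)^2+\delta^2}}.$$
Then $|f|\le H_0$, $\int fY=0$ and $\int f\phi\ge\int H_0(|\phi-\ell|-\delta)$. By Lemma \ref{gap}, the kernel of $\cL$ consists of the linear functions. So we can solve $\cL v=f$ with $v$ orthogonal to them in $L^2(\mu)$. Since $\int f\phi=\int v\cL\phi$ and $\delta$ is arbitrary, it suffices to prove $|v|\le C$.

The $\mu$-mean $\bar v$ of $v$ satisfies $\bar v\mu(\Si)=\int f$, so $|\bar v|\le C$. For $v'=v-\bar v$ we have $-\int v'\cL v'=-\int v'f\le C\sqrt{I(v')}$. Lemma \ref{gap} then gives $I(v)+E(v)\le C$.

Changing the sign of $v$ if necessary, let $v(x_0)=\Lambda=\max|v|$. As $\cL|Y|\ge cH_0$, the function $w=v+C|Y|$ satisfies $\cL w\ge0$ for a suitable $C$. On $U_{x_0}$,
$$\dv\big(\ell_0^2p^{-2}\,T\nabla(w/\ell_0)\big)=\ell_0\cL w\ge0.$$
Hence there is a path from $x_0$ to $\p U_{x_0}$ along which $w/\ell_0>\Lambda$, and so $v\ge\Lambda/2-C$. Lemma \ref{path} gives $\Lambda\le C$.
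\end{proof}

We return to the nonlinear problem. Fix $\theta>0$, small in terms of $L$, and take $Y$ from Lemma \ref{shape}. We shall translate $Y$ twice, by vectors of length at most $C\theta$. The linear estimates above therefore apply throughout.

\begin{prop}\label{pos}
After a translation of $Y$, the function $\psi=\rho-\rho_0$ satisfies $|\psi|\le C\theta$ and
$$\|\psi\|_{H^1}^2+\int H_0|\psi|\le C\e.$$
\end{prop}

\begin{proof}
Let $u=\rho+\zeta$ be as in Lemma \ref{env}, and put
$$\phi=u-\rho_0,\qquad\bar A=W_u/p_u>0,\qquad B=\bar A-A_0.$$
Then $|\phi|\le C\theta$, $|\nabla\phi|\le C$, $\det\bar A=K-\kappa_u$ and $\nabla^2\phi=pA_0-p_u\bar A$.

{\it Step 1.} We use Herglotz's argument \cite{He} with error terms. We have
$$\la B^*,A_0\ra=-\det B-\kappa_u,\qquad\la B^*,\bar A\ra=\det B-\kappa_u.$$
By \eqref{div}, $\dv B^*=\kappa_u\nabla u/p_u$, so $\int\la B^*,\nabla^2\phi\ra=O(\e)$. Hence $\int(p+p_u)\det B=O(\e)$. On the other hand,
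$$\det B\le\big(\sqrt K-\sqrt{K-\kappa_u}\big)^2\le|\kappa_u|.$$
So $\cR=|\det B|+|\kappa_u|$ satisfies $\int\cR\le C\e$. Note that $\cR$ is unchanged by translations of $Y$. For bounded $s,t$ we have
\begin{equation}\label{alg}
\begin{aligned}
\det(sA_0-t\bar A)&=K(s-t)^2+O(\cR),\\
\la T,sA_0-t\bar A\ra&=2K(s-t)+O(\cR).
\end{aligned}
\end{equation}

{\it Step 2.} For a bounded constant $a$,
$$P_{\phi-a}=(p+\lambda_\phi-a/p)A_0-p_u\bar A,$$
so $\det P_{\phi-a}\ge-C\cR$ by \eqref{alg}. Lemma \ref{lin}(ii) gives $\|\phi-a-\ell\|_{H^1}^2\le C\e$ with $|a|+|D\ell|\le C\theta$. If $\ell=b\cdot Y$, replacing $Y$ by $Y+b$ adds $\ell+\frac12|b|^2$ to $\rho_0$. After this translation we have, with a new constant $a$,
\begin{equation}\label{H1}
\|\phi-a\|_{H^1}^2\le C\e,\qquad|a|\le C\theta.
\end{equation}

{\it Step 3.} Put $z=\frac12\big((p_u-p)^2+|\nabla\phi|^2\big)$. From $p_u^2=p^2+2p\lambda_\phi-|\nabla\phi|^2$ we get $p+\lambda_\phi-p_u=z/p$. So by \eqref{alg},
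$$\cL\phi=2Kz/p^3+O(\cR).$$
To estimate $\int Kz$, consider $v=\frac12(u+\rho_0)$. It satisfies
\begin{align*}
p_v^2&=\tfrac12(p_u^2+p^2)+\tfrac14|\nabla\phi|^2,\\
\det W_v&=\tfrac12(\det W_u+p^2K)-\tfrac14\det\nabla^2\phi.
\end{align*}
By \eqref{alg} again, $p_v^2\kappa_v=\frac12Kz+O(\cR)$. The first formula of \eqref{dA}, applied to $v$, $u$ and $\rho_0$, gives
$$c\int Kz\le\tfrac12\big(\cA(u)+\cA(\rho_0)\big)-\cA(v)+C\e\le C\|\phi\|_{H^1}^2+C\e.$$
The last step holds because the integrand of $\cA$ has bounded second derivatives in $(v,\nabla v)$ along the segment from $\rho_0$ to $u$. Thus $\int|\cL\phi|\le C(\e+a^2)$. Lemma \ref{L1} provides a linear $\ell$ with
$$\int H_0|\phi-\ell|\le C(\e+a^2).$$
By \eqref{H1} and Lemma \ref{lin}(iii) and (v), $|a|+|D\ell|\le C(\sqrt\e+a^2)$. Since $|a|\le C\theta$ is small, we get $|a|+|D\ell|\le C\sqrt\e$. Translate $Y$ once more to remove $\ell$. This changes $\phi$ by $-\ell+O(\e)$, and we obtain
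$$\|\phi\|_{H^1}^2+\int H_0|\phi|\le C\e.$$

{\it Step 4.} We have $\psi=\phi-\zeta$, and Lemma \ref{env} gives $\|\zeta\|_{H^1}^2\le C\e$. Since $pH_0=\tr W_u+\Delta\phi$,
$$\int pH_0\zeta=\int\big(\zeta\tr W_u-\la\nabla\zeta,\nabla\phi\ra\big)\le C\e.\qedhere$$
\end{proof}

From now on $Y$ and $\psi$ are as in Proposition \ref{pos}, and $\Lambda=\max|\psi|$.

\begin{lemm}\label{energy}
We have $I(\psi)+E(\psi)+|F(\rho)-F(\rho_0)|\le C\e(\Lambda+\beta)$.
\end{lemm}

\begin{proof}
Choose $C_0$ with $W_\rho\ge-\frac12C_0\beta\gamma$, and put $N=pA_0+W_\rho+C_0\beta\gamma$. Write $W_t,p_t$ for the quantities attached to $\rho_0+t\psi$, $0\le t\le1$. Then
\begin{equation}\label{order}
N\ge pA_0,\qquad-N\le W_t\le N,\qquad W_t\ge t(1-t)N-C_0\beta\gamma.
\end{equation}
In particular $K+|\det W_t|\le C\det N$. Define
$$I_N=\int\psi^2\tr N,\qquad E_N=\int N^*(\nabla\psi,\nabla\psi),\qquad J=\int\psi^2\det N.$$
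Then $I(\psi)\le4I_N$ and $E(\psi)\le4E_N$. Since $\tr N=2pH_0-\Delta\psi+2C_0\beta$, Proposition \ref{pos} gives $\int|\psi|\tr N\le C\e$. Hence $I_N\le C\e\Lambda$.

With $w=\rho+\rho_0$ we have $N=(2+C_0\beta)\gamma-\nabla^2w$ and $\dv N^*=K\nabla w$. Integrating by parts and using Lemma \ref{lin}(iv),
\begin{align*}
2J&=(2+C_0\beta)I_N+\int\big(2\psi N^*(\nabla\psi,\nabla w)+K\psi^2|\nabla w|^2\big)\\
&\le C\big(I_N+\sqrt{I_NE_N}\big).
\end{align*}
Let $\Phi(t)=F(\rho_0+t\psi)$. By \eqref{dF} and Lemma \ref{rho}, $\Phi'(0)=0$, $|\Phi'(1)|\le C\e\Lambda$ and
$$\Phi''(t)=-\int p_t^{-3}\,W_t^*(\nabla\psi,\nabla\psi)+O(J).$$
Integrate this over $[0,1]$ and use the last inequality of \eqref{order}. We get
$$cE_N\le C\e\Lambda+CJ+C\beta\int|\nabla\psi|^2\le C\e(\Lambda+\beta)+C\sqrt{\e\Lambda E_N}.$$
Thus $E_N+J\le C\e(\Lambda+\beta)$. Finally $|\Phi''|\le C(E_N+J)$ by \eqref{order}, and this bounds $\Phi(1)-\Phi(0)$.
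\end{proof}

\begin{proof}[Proof of Theorem \ref{emb}]
By Lemma \ref{energy} it remains to show $\Lambda\le C\beta$. We compare $\rho$ with perturbed translates of $\rho_0$ by the maximum principle, as in some proofs of Cohn-Vossen's theorem (see \cite{GS}).

Let $\psi(x_0)=\pm\Lambda$, and write $\ell_0=b\cdot Y$. Put $\eta=\pm C_1\beta$ with the same sign, where $C_1$ is a large constant to be chosen. For small $s\in\R$ define
$$v_s=\rho_0+s\ell_0+\tfrac12s^2|b|^2-\eta(|Y|+1),\qquad p'=p+n\cdot\Big(sb-\eta\frac Y{|Y|}\Big).$$
Then $p'\ge\frac18$, and a direct computation gives
\begin{equation}\label{barrier}
W_{v_s}=p'A_0+\eta P_{|Y|},\qquad p_{v_s}^2=p'^2-\eta\big(2+O(|s|+|\eta|)\big).
\end{equation}
Since $\psi$ and $\eta$ are small, the equation $\rho(x)=v_s(x)$ has a unique small root $s=s(x)$ for each $x\in\overline U_{x_0}$. This root is continuous in $x$, and
\begin{equation}\label{root}
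\psi+\eta(|Y|+1)=s\big(\ell_0+\tfrac12s|b|^2\big),\qquad\tfrac14\le\ell_0+\tfrac12s|b|^2\le2.
\end{equation}

We claim that $\pm s$ has no local maximum in $U_{x_0}$. Suppose $x_1$ is one, and put $v=v_{s(x_1)}$. As $v_s$ increases with $s$, the function $\pm(\rho-v)$ has a local maximum $0$ at $x_1$. So $p_\rho=p_v$ and $\pm(W_\rho-W_v)\ge0$ there. If $C_1$ is large, Lemma \ref{rho}, \eqref{barrier} and $\e\le4\beta$ give at $x_1$
$$Q:=\pm(qA-p'A_0)\ge cC_1\beta\gamma,\qquad\pm(q^2-p'^2)\le0.$$
Let $B=qA+p'A_0$. For the upper sign $B\ge qA\ge\frac12(qA+Q)$. For the lower sign $B=2qA+Q$. Since $A\ge-C\beta\gamma$, in both cases we have, for large $C_1$,
$$B>0,\qquad\tr B\ge c(H+2\beta)\ge c\e/\beta.$$
Therefore, by \eqref{gauss},
$$cC_1\e\le\tfrac12\la B^*,Q\ra=\pm(q^2\det A-p'^2K)\le\pm(q^2-p'^2)K+C\e\le C\e.$$
Here $c$ and $C$ do not depend on $C_1$. For large $C_1$ this is a contradiction, and the claim follows.

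We may assume $\Lambda>0$. By \eqref{root}, $\pm s(x_0)\ge\Lambda/2$. So there is a path from $x_0$ to $\p U_{x_0}$ along which $\pm s>\Lambda/4$, and hence $\pm\psi\ge\Lambda/16-C\beta$. Thus either $\Lambda\le C\beta$, or Lemmas \ref{path} and \ref{energy} give $\Lambda^2\le C\e(\Lambda+\beta)$. Since $\e\le4\beta$, we have $\Lambda\le C\beta$ in both cases.
\end{proof}

\section{Brown-York mass of large surfaces at infinity}

We now prove the three theorems stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
Rescale by $r$. The assumptions of Section 2 then hold with
$$\e=Cr^{-\tau},\qquad h=r\min_{\Si_r}H,\qquad\beta=\min\{\sqrt\e,\e/h\}\le\frac{2\e}{h+\sqrt\e}.$$
Apply Lemma \ref{rho} and Theorem \ref{emb}, and scale back. Since $\e\le4\beta$, we obtain
$$8\pi\,m_{BY}(\Si_r)=-\int_{\Si_r}G(Z,\nu)+O(r\e\beta).$$
As in \cite{MTX}, we use the following formula for the mass (see \cite{MT}):
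$$m_{ADM}(M)=-\frac1{8\pi}\lim_{R\to\infty}\int_{|x|=R}G(x^i\p_i,\nu).$$
Here $x^i\p_i$ may be replaced by $Z$, because $Z=x^i\p_i+O(|x|^{1-\tau})$ and $\tau>\frac12$. By the contracted Bianchi identity, the divergence of $G(Z,\cdot)$ is $-\frac12S+O(|x|^{-2-2\tau})$. Hence
$$-\int_{\Si_r}G(Z,\nu)=8\pi\,m_{ADM}(M)-\frac12\int_{M_r}S+O(r^{1-2\tau}).$$
Since $r^{1-2\tau}\le Cr\e\beta$, this proves \eqref{rate}. The right side of \eqref{rate} is at most $Cr^{1-3\tau/2}$, and at most $C/(r^{2\tau}\min H)$. As $S$ is integrable, (a) and (b) follow.
\end{proof}

\begin{rema}\label{negH}
Suppose $\tau>\frac23$ and only $H\ge-\delta_rr^{-4/3}$, where $0\le\delta_r\to0$. After rescaling, \eqref{hyp} holds with $\e=\max\{Cr^{-\tau},\delta_r^2r^{-2/3}\}$ and $\beta=\sqrt\e$. Since $r\e\beta\to0$, the same proof gives $m_{BY}(\Si_r)\to m_{ADM}(M)$.
\end{rema}

In the remaining two proofs, $(t,\vartheta,z)$ are cylindrical coordinates on $\R^3$.

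\begin{proof}[Proof of Theorem \ref{flatface}]
{\it Step 1. The metric at unit scale.} Let $\Delta_2$ be the Laplacian in the first two variables. Fix an axially symmetric $\chi\in C_c^\infty(\R^3\setminus\{0\})$ equal to $-t^4/8$ on the shell $\{\frac12\le|x|\le4\}$. Put $a=\Delta_2\chi$, $b=-a-2\chi_{zz}$ and
$$g_\e=e^{\e a}(dt^2+t^2d\vartheta^2)+e^{\e b}dz^2.$$
The linearized scalar curvature is $-\Delta_2(a+b)-2a_{zz}=0$. So the scalar curvature of $g_\e$ and its derivatives are $O(\e^2)$. On the shell,
$$g_\e=e^{-2w}(dt^2+t^2d\vartheta^2)+e^{2w}dz^2,\qquad w=\e t^2.$$

{\it Step 2. The surfaces.} Fix a smooth convex function $\omega$ with $\omega=0$ on $(-\infty,1]$ and $\omega(4)\ge1$. For $\sqrt\e\le h\le\frac12$ let
$$\Si^h=\{z^2+ht^2+\omega(t^2)=1\}.$$
On $\Si^h$ we have $\min|x|=1$ and $|x|\le3$. Its Euclidean principal curvatures lie in $[ch,C]$. By \eqref{gauss}, so do those in $g_\e$ when $\e$ is small. Horizontal planes have sectional curvature $4\e e^{2w}$, and the curvature tensor is $O(\e)$. So $K\ge\e$ where the tangent plane is within a small fixed angle of the horizontal. Elsewhere the principal curvature along the parallels is at least $c$, so $K\ge ch-C\e$. Thus $K\ge\e$ everywhere.

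Parametrize a meridian by $g_\e$-arclength $s$, starting at the lower pole. Define $\alpha\in[0,\pi]$ by $e^{-w}\dot t=\cos\alpha$ and $e^w\dot z=\sin\alpha$. The induced metric is $ds^2+\phi^2d\vartheta^2$ with $\phi=te^{-w}$. The principal curvatures are
$$\dot\alpha+e^ww'\sin\alpha\qquad\text{and}\qquad\frac{(1-tw')\sin\alpha}\phi,$$
so $\phi H=\phi\dot\alpha+\sin\alpha$. The isometric embedding is a surface of revolution. Its angle $\alpha_0\in[0,\pi]$ is given by
$$\cos\alpha_0=\dot\phi=(1-2\e t^2)\cos\alpha,$$
and $\phi H_0=\phi\dot\alpha_0+\sin\alpha_0$. Integrating by parts,
\begin{align*}
\frac1{2\pi}\int(H_0-H)&=\int\big(\sin\alpha_0-\sin\alpha-(\alpha_0-\alpha)\cos\alpha_0\big)ds\\
&=\int\Big(\int_\alpha^{\alpha_0}(\cos y-\cos\alpha_0)\,dy\Big)ds.
\end{align*}
The inner integral is always nonnegative. Consider the lower face where $\frac12\le t\le1$. There $\alpha$ is comparable to $h$, and $\cos\alpha-\cos\alpha_0$ is comparable to $\e\le h^2$. So $\alpha_0-\alpha$ is comparable to $\e/h$, and the inner integral is at least $c\e^2/h$. Therefore
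\begin{equation}\label{lower}
\int_{\Si^h}(H_0-H)\ge c\,\e^2/h.
\end{equation}

{\it Step 3. The manifold.} Choose a geometric sequence $r_k$ such that the dilates of $\operatorname{supp}\chi$ by the $r_k$ lie in disjoint closed shells. Let $\bar g$ have coefficients $(g_{\e_k})_{ij}(x/r_k)$ on the $k$-th shell, where $\e_k=r_k^{-\tau}$, and let it be Euclidean elsewhere. Then $\bar g$ is AF of order $\tau$ and has mass zero. Its scalar curvature $\bar S$ is $O(|x|^{-2-2\tau})$, with the corresponding derivative bounds, and vanishes for $|x|\le cr_1$.

The Green's function of $\bar g$ is comparable to the Euclidean one, and $2+2\tau>3$. So for large $r_1$ a Neumann series and the Schauder estimates give an axially symmetric solution $U>0$ of $8\Delta_{\bar g}U=\bar SU$ with
$$|\p^j(U-1)|\le\delta|x|^{-1-j}\qquad(j\le2,\ |x|\ge1),$$
where $\delta\to0$ as $r_1\to\infty$. The metric $g=U^4\bar g$ is scalar-flat and AF of order $\tau$, and $|m_{ADM}|\le C\delta$.

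Let $r=r_k$, $\e=\e_k$ and $\Si_r=r\Si^h$. At unit scale, $U-1$ is $O(\delta/r)$ in $C^2$, and $1/r=o(\e)$. So the bounds $K>0$ and $A\ge ch\gamma$ persist for $g$, and $\int H$ changes by $O(\delta/r)$. The same is true of $\int H_0$, because
$$\int H_0=2\pi\int\Psi(\dot\phi)\,ds,\qquad\Psi(y)=\sqrt{1-y^2}-y\arccos y,$$
and $\Psi$ is Lipschitz on $[-1,1]$. By \eqref{lower}, in the metric $g$,
$$m_{BY}(\Si_r)-m_{ADM}\ge c\,r^{1-2\tau}/h-C\delta,\qquad H\ge ch/r,$$
with $c$ and $C$ independent of $r_1$. Fix $r_1$ so large that $C\delta<c$. Since $\tau\le\frac23$, we may take $h=r^{1-2\tau}\ge\sqrt\e$, and this proves the first assertion. Taking $h=\sqrt\e$ proves the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spindle}]
We construct two long spindles that are isometric except near the equator but have different cross-sections. Let $\mu>0$ be small. For a closed convex surface, let $\cM$ be twice the integral over $\Sp$ of its support function. It equals $\int\hat H$ for smooth surfaces, and it is continuous in the Hausdorff distance.

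{\it Step 1. Two spindles.} Let $\Gamma(s)$ be the convex plane curve with support function $k(\varphi)=1+\frac14\cos2\varphi$, parametrized by arclength. Its length is $2\pi$. From $|\Gamma|^2=k^2+k'^2$ and $ds=(k+k'')d\varphi$ we find
\begin{equation}\label{numbers}
\int(k^2-1)\,d\varphi=\frac\pi{16},\qquad\int(|\Gamma|^2-1)\,ds=-\frac\pi{16}.
\end{equation}
Fix a smooth even convex function $j$ with $j(z)=|z|$ for $|z|\ge1$, and put $f=1-\mu j$. For $|z|\le1/\mu$ define the convex surfaces
$$Y(s,z)=(f(z)\Gamma(s),z),\qquad X(\vartheta,z)=(af(z)e^{i\vartheta},z).$$
Both are cones for $z\ge1$ and for $z\le-1$. On the cones of $Y$, the distance to the apex is $(1/\mu-|z|)\sqrt{1+\mu^2|\Gamma|^2}$, and the element of angle at the apex is
$$\frac{\mu\sqrt{1+\mu^2(\Gamma\times\Gamma')^2}}{1+\mu^2|\Gamma|^2}\,ds.$$
We choose $a=1+O(\mu^2)$ so that $X$ and $Y$ have the same cone angle.

Consider the direction $(\sqrt{1-y^2}\,e^{i\varphi},y)$. The support function of $Y$ there is $|y|/\mu$ if $|y|\ge\mu k\sqrt{1-y^2}$, and $k+O(\mu)$ otherwise. So
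$$\cM(Y)=\frac{4\pi}\mu+2\mu\int k^2d\varphi+O(\mu^2).$$
The same formula holds for $X$, with $a$ in place of $k$. By \eqref{numbers},
\begin{equation}\label{diffM}
\cM(Y)-\cM(X)=\frac\pi8\mu+O(\mu^2).
\end{equation}

Let $s(\vartheta)=\vartheta+O(\mu^2)$ match the elements of angle. Put
$$\omega(\vartheta)=\sqrt{\frac{1+\mu^2a^2}{1+\mu^2|\Gamma(s(\vartheta))|^2}}=1-\frac{\mu^2}2(|\Gamma|^2-1)+O(\mu^4),$$
and define $\Xi:X\to Y$ by
$$\Xi(\vartheta,z)=\Big(s(\vartheta),\ z+(1-\omega)\Big(\frac{j'(z)}\mu-z\Big)\Big).$$
The derivative of the second component in $z$ is $1+O(\mu)$, so $\Xi$ is a diffeomorphism away from the apexes. For $|z|\ge2$ it preserves the distance to the apex and the angle, so it is an isometry there. Hence the difference $\mathsf h=\Xi^*\gamma_Y-\gamma_X$ of the induced metrics is supported in $|z|\le2$. It is $O(\mu)$ with all derivatives, and
$$\mathsf h_{zz}=\mu j''(z)(|\Gamma|^2-1)+O(\mu^2).$$
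On $|z|\le3$, the surface $X$ is $O(\mu)$-close to the unit cylinder, so $\hat A^*=dz^2+O(\mu)$. As $\int j''dz=2$, \eqref{numbers} gives
\begin{equation}\label{firstvar}
\frac12\int_X\la\hat A^*,\mathsf h\ra=-\frac\pi{16}\mu+O(\mu^2).
\end{equation}

{\it Step 2. The ambient metric.} We extend $\mathsf h$ to a tensor $\sigma$ supported in $\{|z|<3,\ |t-1|<\frac12\}$, with $\sigma=O(\mu)$ together with its derivatives, and with
\begin{equation}\label{DS}
\sigma_{ij,ij}-\sigma_{ii,jj}=0.
\end{equation}
Write $\mathsf h=2w\hat A+\mathsf k$ with $\mathsf k$ trace free, which is possible since $\hat H$ is close to $1$. Extend $w$, $\hat\nu$ and $\mathsf k$ constantly along the normals of $X$, with $\mathsf k(\hat\nu,\cdot)=0$. Multiply $w$ and $\mathsf k$ by a fixed cutoff function of the signed distance $y$ to $X$. Put
\begin{gather*}
Q_{lij}=\tfrac12y(\hat\nu_l\mathsf k_{ij}-\hat\nu_i\mathsf k_{lj}),\qquad\Pi_{ij}=\p_l(Q_{lij}+Q_{lji}),\\
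\sigma_{ij}=\p_i(w\hat\nu_j)+\p_j(w\hat\nu_i)+\Pi_{ij}-\tfrac12\Pi_{ll}\delta_{ij}.
\end{gather*}
On $X$ we have $\Pi=\mathsf k$, so $\sigma|_{TX}=\mathsf h$. The left side of \eqref{DS} equals $\Pi_{ij,ij}$, which vanishes because $Q_{lij}$ is antisymmetric in $l,i$.

In the metric $g_\mu=\hat g+\sigma$, the surface $X$ is isometric to $Y$. By \eqref{DS}, the scalar curvature of $g_\mu$ is $O(\mu^2)$. The expansion of the mean curvature in \cite[Section 2]{SWW} gives
$$\int_XH\,dA_{g_\mu}-\int_X\hat H\,dA_{\hat g}=\frac12\int_X\la\hat A^*,\mathsf h\ra-\frac12\int_X(\sigma_{ij,i}-\sigma_{ii,j})\hat\nu^j+O(\mu^2).$$
The last integral vanishes by \eqref{DS} and the divergence theorem.

{\it Step 3. Smoothing.} For small $\lambda>0$, let $X_\lambda$ be the surface of revolution
$$t=a\sqrt{f^2-\lambda(1+z^2)},$$
taken over the interval where $f\ge\sqrt{\lambda(1+z^2)}$. Since $f$ is concave and $\sqrt{1+z^2}$ has positive second derivative, $X_\lambda$ is a smooth sphere with $\hat A>0$. So $K>0$ and $H>0$ for $|z|\ge3$, where $g_\mu$ is Euclidean. For $|z|\le3$, $H$ is close to $1$. On this part $K\ge0$ at $\lambda=0$, because $Y$ is convex. Also $\p K/\p\lambda$ is close to $1$, which is its value at $\lambda=\mu=0$. Hence $K>0$ and $H>0$ on all of $X_\lambda$.

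As $\lambda\to0$, $X_\lambda$ tends to $X$ in the Hausdorff distance, and smoothly away from the apexes. Its intrinsic distances in $g_\mu$ converge uniformly to those of $Y$. By (V), $\int_{X_\lambda}H_0\to\cM(Y)$. Also $\int_{X_\lambda}\hat H\to\cM(X)$. So by Step 2, \eqref{diffM} and \eqref{firstvar}, we can choose $\lambda=\lambda(\mu)\le\mu$ with
$$\int_{X_\lambda}(H_0-H)=\frac{3\pi}{16}\mu+O(\mu^2).$$

{\it Step 4. The manifold.} Take $r_1$ large, $r_{k+1}=4r_k^2$ and $\mu_k=r_k^{-\tau}$. Let $\sigma^{(k)}$ be the tensor of Step 2 for $\mu=\mu_k$, and put
$$g_{ij}(x)=\delta_{ij}+\sum_k\sigma^{(k)}_{ij}(x/r_k).$$
The supports are disjoint and $S=O(|x|^{-2-2\tau})$, so $g$ is AF of order $\tau$. It is Euclidean near a sequence of large coordinate spheres, so $m_{ADM}=0$. The surface $r_kX_{\lambda(\mu_k)}$ meets only the $k$-th support. Its inner radius is $r=(1+o(1))r_k$, its outer radius is at most $r_k^{1+\tau}$, and its Brown-York mass is $(\frac3{128}+o(1))r_k\mu_k$. This proves the theorem.
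\end{proof}

\end{document}
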